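\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf Almost everywhere convergence and maximal inequalities\\ in periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}\small
{\bf ABSTRACT\ } In this paper, we determine when the corrector theorem of periodic homogenization holds almost everywhere. More precisely, let $u_\ep\rightharpoonup u_0$ in $H^1$ solve
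$$-\dv\big(A(x/\ep)\nabla u_\ep\big)=F\in H^{-1},$$
and let $\omega$ be a modulus of continuity of the periodic matrix $A$. If
$$\int_0^{1/4}\frac{\omega(t)}{t\log(1/t)}\,dt<\infty,$$
then, for almost every $x$, the mean square of the corrector error over the cell of size $\ep$ centered at $x$ tends to zero. For H\"older coefficients no averaging is needed. We also prove weak type and weighted maximal inequalities in $\ep$. The condition on $\omega$ is necessary: whenever it fails, the gradients can be unbounded in $\ep$ at almost every point of a cube.

\smallskip
{\it MSC (2020)}: 35B27, 42B20, 42B25.
\end{minipage}
\end{center}

\section{Introduction}

The corrector theorem describes the gradient of a solution of an elliptic equation with rapidly oscillating coefficients, up to an error which tends to zero in the mean. We study whether this error tends to zero at almost every point. We begin with the notation.

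Let $d\ge2$, $Y=[-\frac12,\frac12)^d$ and $\T^d=\R^d/\Z^d$. Throughout, $A$ is a real, measurable, $\Z^d$-periodic $d\times d$ matrix, not necessarily symmetric, such that for some $\mu>0$
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)|\le\mu^{-1}.
\end{equation}
Put $\mathcal L_\ep=-\dv A(x/\ep)\nabla$. The correctors $\chi_j\in H^1(\T^d)$ solve $\dv A(e_j+\nabla\chi_j)=0$. We denote by $P$ the matrix with columns $e_j+\nabla\chi_j$, and by $Q$ the transpose of the matrix obtained in the same way from $A^T$. Both have mean $\mathrm{Id}$. The homogenized matrix is $A_0=\int_YAP$.

For a vector field $f\in L^2(\R^d)$, let $T_\ep f=\nabla u\in L^2(\R^d)$, where $\mathcal L_\ep u=-\dv f$ in $\R^d$. As $\ep\to0$, $T_\ep f$ converges weakly to $T_0f$, where $T_0$ is the Fourier multiplier with symbol
$$\sigma(\xi)=\frac{\xi\xi^T}{A_0\xi\cdot\xi}.$$
We write $\avg hE$ for the mean of $h$ over $E$, and define the cell averages and the associated maximal operator by
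$$[h]_{x,\ep}=\avg{|h|^2}{x+\ep Y}^{1/2},\qquad T^*f(x)=\sup_{\ep>0}\,[T_\ep f]_{x,\ep}.$$

The approximation of $\nabla u_\ep$ by $P(x/\ep)\nabla u_0$ goes back to Bensoussan, Lions and Papanicolaou \cite{BLP} and to Murat and Tartar \cite{MT}. Nguetseng \cite{Ng} and Allaire \cite{Al} later expressed it in terms of two-scale convergence. In 1987, Avellaneda and Lin \cite{AL87} proved Lipschitz estimates which are uniform in $\ep$, and in 1991 they obtained uniform $L^p$ bounds for $T_\ep$. The two results closest to ours are the following.

\begin{thma}
{\rm(i) (\cite{MT})} Let $U\subset\R^d$ be open and $F\in H^{-1}(U)$. Suppose that
\begin{equation}\label{family}
\mathcal L_\ep u_\ep=F\ \text{ in }U,\qquad u_\ep\rightharpoonup u_0\ \text{ weakly in }H^1(U)\text{ as }\ep\to0.
\end{equation}
Then $\nabla u_\ep-P(\cdot/\ep)\nabla u_0\to0$ in $L^1_{\rm loc}(U)$.

{\rm(ii) (\cite{AL91})} If $A$ is H\"older continuous, then $\sup_{\ep>0}\|T_\ep f\|_{L^p}\le C_p\|f\|_{L^p}$ for $1<p<\infty$.
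\end{thma}

Much more is known when the data are more regular. Rates of convergence in norm were obtained, among others, by Griso \cite{Gr} and by Kenig, Lin and Shen \cite{KLS}. Such rates give almost everywhere convergence along lacunary sequences of $\ep$. If both the coefficients and the data are smooth enough, the error tends to zero locally uniformly (see \cite{KLS,LM}). For a general $F\in H^{-1}$, however, there is no rate, and Theorem A gives pointwise convergence only along a subsequence depending on $F$. To our knowledge, it has not been decided whether part (i) holds almost everywhere, or whether the supremum in part (ii) can be taken inside the norm, even when $A$ is smooth.

Our aim is to answer the first question, with the exact regularity condition on $A$, and the second one for $p>2$. For a periodic function $g$, and for an increasing function $\omega\ge0$, let
$$\omega_q(g,t)=\sup_{|h|\le t}\|g(\cdot+h)-g\|_{L^q(\T^d)},\qquad
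\mathcal I(\omega)=\int_0^{1/4}\frac{\omega(t)}{t\log(1/t)}\,dt.$$
A weight $w$ belongs to the Muckenhoupt class $\mathbf A_r$, $1<r<\infty$, if $\avg wI\avg{w^{1-r'}}I^{r-1}$ is bounded over all cubes $I$.

\begin{theorem}\label{main}
There is $q_0=q_0(d,\mu)<\infty$ with the following property. Suppose that
\begin{equation}\label{cond}
\mathcal I\big(\omega_q(A,\cdot)\big)<\infty\quad\text{for some }q\in[q_0,\infty].
\end{equation}

{\rm(i)} For $f\in L^2(\R^d)$, $2<p<\infty$ and $w\in\mathbf A_{p/2}$,
\begin{equation}\label{maxT}
\|T^*f\|_{L^{2,\infty}}\le C\|f\|_{L^2},\qquad \|T^*f\|_{L^p(w)}\le C_{p,w}\|f\|_{L^p(w)}.
\end{equation}

{\rm(ii)} If $F\in H^{-1}(U)$ and \eqref{family} holds, then for almost every $x\in U$
\begin{equation}\label{ae}
\lim_{\ep\to0}\frac1{\ep^d}\int_{x+\ep Y}\big|\nabla u_\ep(y)-P(y/\ep)\nabla u_0(x)\big|^2dy=0.
\end{equation}

{\rm(iii)} If moreover $A$ is H\"older continuous, then almost every $x\in U$ is a Lebesgue point of $\nabla u_\ep$ for all $\ep$ simultaneously, and
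\begin{equation}\label{aept}
\lim_{\ep\to0}\big(\nabla u_\ep(x)-P(x/\ep)\nabla u_0(x)\big)=0.
\end{equation}
In this case \eqref{maxT} also holds with $\sup_{\ep>0}|T_\ep f|$ in place of $T^*f$.
\end{theorem}

\begin{remark}
Condition \eqref{cond} holds if $A$ has modulus of continuity $(\log\log\frac1t)^{-\beta}$ with $\beta>1$. Since $A$ is bounded, it also holds if $\omega_1(A,t)=O((\log\frac1t)^{-\delta})$ for some $\delta>0$. This covers all coefficients of bounded variation, and in particular composites with finitely many phases of finite perimeter. For such coefficients $P$ may be unbounded, which is why \eqref{ae} involves an average. No boundary condition is imposed in \eqref{family}. We do not treat data in $L^p$ with $p<2$.
\end{remark}

The proof of Theorem \ref{main} rests on a reduction to a maximally modulated singular integral. Fix a real radial $\varphi\in C_c^\infty(B(0,\frac16))$ equal to $1$ near the origin, and let $\widehat{K_N}(\xi)=\sigma(\xi)\varphi(\xi/N)$. For $g\in L^2(\T^d)$ and $f\in L^2(\R^d)$, set
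$$B_N(g,f)(x)=\int_{\R^d}K_N(x-y)g(Ny)f(y)\,dy,\qquad B^*(g,f)=\sup_{N>0}|B_N(g,f)|.$$
Under \eqref{ell} alone, we shall see that for all $x$ and $\ep$
\begin{equation}\label{exp}
\big[T_\ep f-P(\cdot/\ep)B_{1/\ep}(Q,f)(x)\big]_{x,\ep}\le C\,\mathcal E_\ep f(x),\qquad
\mathcal E_\ep f(x):=\sum_{j\ge0}2^{-j}[f]_{x,2^j\ep}.
\end{equation}
Here $\mathcal E_\ep f\le2M_2f$, where $M_2f=(M|f|^2)^{1/2}$ and $M$ is the Hardy--Littlewood maximal operator over cubes. The main task is therefore to prove
\begin{equation}\label{Bweak}
\|B^*(g,f)\|_{L^{2,\infty}}\le C\|g\|_*\|f\|_{L^2},\qquad \|g\|_*:=\|g\|_{L^2(\T^d)}+\mathcal I(\omega_2(g,\cdot)),
\end{equation}
and, for $2<p<\infty$ and $w\in\mathbf A_{p/2}$,
\begin{equation}\label{Bw}
\|B^*(g,f)\|_{L^p(w)}\le C_{p,w}\|g\|_*\|f\|_{L^p(w)}.
\end{equation}

When $g$ is a single exponential, \eqref{Bweak} follows from Sj\"olin's extension \cite{Sj} of Carleson's theorem \cite{Ca}. Summing over the frequencies of $g$ would require an absolutely convergent Fourier series. We show instead that a trigonometric polynomial of degree $R$ costs only $\log\log R$ times its $L^2$ norm. To do this we split the range of $N$ into blocks, and bound each block by a vector-valued maximal function of frequency pieces of $f$, as is done for short variations (see \cite{JSW} and \cite[Section 3]{CDHL}). The blocks are then recombined by exponential integrability. For related logarithmic bounds on the maximum of finitely many operators, see Grafakos, Honz\'ik and Seeger \cite{GHS} and Karagulyan and Lacey \cite{KL}.

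Inequality \eqref{exp} is an averaged form, for measurable coefficients, of the expansions of the mixed derivatives of the Green function in \cite{AL91} and \cite[Theorem 3.11]{KLS}. We prove it by the Bloch wave method (compare \cite{Se,CV,BS}).

\bigskip

Our second result shows that \eqref{cond} cannot be weakened. By a modulus of continuity we mean a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus of continuity with $\mathcal I(\omega)=\infty$. There exist a symmetric periodic matrix $A$ with $\frac12\mathrm{Id}\le A\le2\,\mathrm{Id}$ and $\omega_\infty(A,\cdot)\le\omega$, and a continuous vector field $f$ supported in $\overline Y$, such that
\begin{equation}\label{div}
\limsup_{\ep\to0}\big|\avg{T_\ep f}{x+\ep Y}\big|=\infty\quad\text{for almost every }x\in Y,
\end{equation}
even along $\ep=3^{-n}$. The same holds with $\nabla u_\ep$ in place of $T_\ep f$, where $U\supset\overline Y$ is any bounded open set and $u_\ep\in H^1_0(U)$ solves $\mathcal L_\ep u_\ep=-\dv f$.
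\end{theorem}

\begin{remark}
By Theorems \ref{main} and \ref{sharp}, \eqref{ae} holds for all data and all coefficients with modulus of continuity $\omega$ if and only if $\mathcal I(\omega)<\infty$. For $\omega(t)=(\log\log\frac1t)^{-\beta}$ this means $\beta>1$. Theorem \ref{sharp} is proved in Section 4.
\end{remark}

\section{Proof of Theorem \ref{main} (I)}

This section is devoted to \eqref{Bweak} and \eqref{Bw}. We use only that $\sigma$ is homogeneous of degree zero and smooth away from the origin. Arguing entry by entry, we may take $\sigma$, $g$ and $f$ to be scalar. The kernels satisfy the standard bounds
\begin{equation}\label{ker}
|\nabla^iK_N(z)|\le C(N^{-1}+|z|)^{-d-i},\qquad i=0,1.
\end{equation}
In particular, $B_N(g,f)$ is a continuous function, and $|B_N(g,f)(x)|\le CN^{d/2}\|g\|_2\|f\|_2$.

The mean of $|g(N\cdot)|^2$ over a cube of side at least $1/N$ is at most $C\|g\|_2^2$. By the Cauchy--Schwarz inequality on dyadic shells,
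$$\rho\int\frac{|g(Nz)f(z)|}{(\rho+|x-z|)^{d+1}}\,dz\le C\|g\|_2\,\mathcal E_\rho f(x),\qquad\rho\ge1/N.$$
We combine this with \eqref{ker}. Taking $\rho=1/N$, we get
\begin{equation}\label{osc1}
|B_N(g,f)(y)-B_N(g,f)(x)|\le C\|g\|_2\,\mathcal E_{1/N}f(x),\qquad y\in x+N^{-1}Y.
\end{equation}
If $I$ is a cube and $\rho$ is the larger of $1/N$ and the side of $I$, we get
\begin{equation}\label{osc2}
|B_N(g,f\one_{(3I)^c})(x)-B_N(g,f\one_{(3I)^c})(x')|\le C\|g\|_2\inf_IM_2f,\qquad x,x'\in I.
\end{equation}

For $n\in\Z$, let $U_n(g,f)=\sup_{3^n\le N\le3^{n+1}}|B_N(g,f)|$. The next proposition is proved at the end of the section.

\begin{proposition}\label{block}
We have $\|U_n(g,f)\|_2\le C\|g\|_2\|f\|_2$ for all $n$. If $\widehat g(k)=0$ unless $R\le|k|\le R'$, where $1\le R\le R'$, then
\begin{equation}\label{sumn}
\sum_{n\in\Z}\|U_n(g,f)\|_2^2\le C\log(2R'/R)\,\|g\|_2^2\|f\|_2^2.
\end{equation}
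\end{proposition}

We also need a form of the John--Nirenberg inequality. Let $\mathcal D_j=\{3^{-j}(l+Y):l\in\Z^d\}$ and $\mathcal D=\bigcup_{j\in\Z}\mathcal D_j$. Each cube of $\mathcal D_j$ is the union of $3^d$ cubes of $\mathcal D_{j+1}$. For $u\ge0$ put
$$M_{\mathcal D}u(x)=\sup_{x\in I\in\mathcal D}\avg uI,\qquad
M^\#u(x)=\sup_{x\in I\in\mathcal D}\avg{|u-\avg uI|}I.$$

\begin{lemma}\label{JN}
If $0\le u\in L^2(\R^d)$, $\lambda>0$ and $s\ge1$, then
$$|\{M_{\mathcal D}u>s\lambda,\ M^\#u\le\lambda\}|\le Ce^{-cs}\lambda^{-2}\|u\|_2^2,$$
where $C,c>0$ depend only on $d$.
\end{lemma}

\begin{proof}
Consider the maximal cubes of $\mathcal D$ on which the mean oscillation of $u$ exceeds $\lambda$. Replace $u$ by its mean on each of them, and call the result $v$. By Jensen's inequality, $M^\#v\le\lambda$ everywhere and $\|v\|_2\le\|u\|_2$. Moreover, $M_{\mathcal D}v=M_{\mathcal D}u$ on $\{M^\#u\le\lambda\}$. The maximal cubes $I$ with $\avg vI>\lambda$ have total measure at most $\lambda^{-2}\|u\|_2^2$, and they satisfy $\avg vI\le3^d\lambda$. On each of them the John--Nirenberg inequality gives $|I\cap\{M_{\mathcal D}v>s\lambda\}|\le Ce^{-cs}|I|$. Summing over $I$ proves the lemma.
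\end{proof}

Split $f=f\one_{3I}+f\one_{(3I)^c}$. Using the first bound of Proposition \ref{block} for the first part and \eqref{osc2} for the second, we obtain
\begin{equation}\label{sharpf}
M^\#\big(U_n(g,f)\big)\le C_0\|g\|_2M_2f.
\end{equation}
The same argument applies to $|B_N(g,f)|$ for each fixed $N$.

\medskip
\noindent{\bf Estimate of \eqref{Bweak} for trigonometric polynomials.}
Suppose that $\widehat g(k)=0$ for $|k|>R$, where $R\ge e^e$. We claim that
\begin{equation}\label{loglog}
\|B^*(g,f)\|_{L^{2,\infty}}\le C\log\log R\,\|g\|_2\|f\|_2.
\end{equation}
Since $\sup_N|K_N*f|\le CM(\sigma(D)f)$, we may assume that $\widehat g(0)=0$ and $\|g\|_2=1$. By Lemma \ref{JN}, \eqref{sharpf} and \eqref{sumn},
\begin{align*}
|\{B^*(g,f)>sC_0\lambda\}|
&\le|\{M_2f>\lambda\}|+\sum_n|\{U_n(g,f)>sC_0\lambda,\ M_2f\le\lambda\}|\\
&\le C(1+e^{-cs}\log R)\,\lambda^{-2}\|f\|_2^2.
\end{align*}
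The choice $s=1+c^{-1}\log\log R$ gives \eqref{loglog}.

\medskip
\noindent{\bf Estimate of \eqref{Bweak} for general $g$.}
Let $R_j=\exp\exp2^j$ for $j\ge0$. Write $g=\sum_{j\ge0}g_j$, where $g_0$ contains the frequencies $|k|\le R_0$ and $g_j$ those with $R_{j-1}<|k|\le R_j$. If $|k|>R$, the mean of $|e^{2\pi ik\cdot h}-1|^2$ over $|h|\le1/R$ is bounded below. Hence Parseval's identity gives $\|g_j\|_2\le C\omega_2(g,1/R_{j-1})$ for $j\ge1$. For $j\ge2$, the measure $dt/(t\log\frac1t)$ gives mass $2^{j-2}$ to $[1/R_{j-1},1/R_{j-2}]$. Therefore
$$\sum_{j\ge0}2^j\|g_j\|_2\le C\|g\|_*.$$
Since $L^{2,\infty}$ is normable, \eqref{Bweak} follows by summing \eqref{loglog}.

\medskip
\noindent{\bf Estimate of \eqref{Bw}.}
We use the following case of \cite[Theorem 1.1]{LO}. Let $S$ be a sublinear operator of weak type $(2,2)$ with norm at most $1$. Suppose that the oscillation of $S(f\one_{(3I)^c})$ on any cube $I$ is at most $\inf_IM_2f$. Then for compactly supported $f\in L^2$ there is a sparse family of cubes $\mathcal S$ such that
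$$|Sf|\le C\sum_{I\in\mathcal S}\avg{|f|^2}I^{1/2}\one_I\quad\text{a.e.}$$
Here sparse means that there are disjoint sets $E_I\subset I$ with $|E_I|\ge c_d|I|$. For $p>2$ and $w\in\mathbf A_{p/2}$, the right side has $L^p(w)$ norm at most $C_{p,w}\|f\|_{L^p(w)}$ (see \cite{Le}). By \eqref{Bweak} and \eqref{osc2}, this applies to $Sf=B^*(g,f)/(C\|g\|_*)$. The assumption of compact support is removed by truncation and Fatou's lemma. This proves \eqref{Bw}.

\medskip
\noindent{\bf Proof of Proposition \ref{block}.}
Write $E_\eta h(y)=e^{2\pi i\eta\cdot y}h(y)$. The Carleson--Sj\"olin theorem (\cite{Sj}; see also \cite{GTT}) states that
$$\mathcal Ch=\sup_{\eta\in\R^d}|\sigma(D)E_\eta h|\quad\text{satisfies}\quad\|\mathcal Ch\|_2\le C\|h\|_2.$$
By scaling it is enough to prove the first bound for $n=0$, so let $1\le N\le3$. For $l\in\Z^d$, define $f_l$ by restricting $\widehat f$ to $l+[-1,1]^d$. Given $k\in\Z^d$, let $l=l(k,N)$ be determined by $-Nk\in l+Y$. Since $N\ge1$, the map $k\mapsto l(k,N)$ is injective.

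The function $K_N*E_{Nk}f$ depends only on the values of $\widehat f$ in $B(-Nk,N/6)$, and this ball lies in $l+[-1,1]^d$. With $\Phi(z)=C(1+|z|)^{-d-1}$, it follows that
$$|K_N*E_{Nk}f|=|\varphi(D/N)\sigma(D)E_{Nk}f_l|\le\Phi*\mathcal Cf_l.$$
Now $B_N(g,f)=\sum_k\widehat g(k)K_N*E_{Nk}f$. By the Cauchy--Schwarz inequality and the injectivity,
$$U_0(g,f)\le\|g\|_2\Big(\sum_{l\in\Z^d}(\Phi*\mathcal Cf_l)^2\Big)^{1/2}.$$
The first bound follows, because $\sum_l\|f_l\|_2^2=2^d\|f\|_2^2$.

Under the hypothesis of \eqref{sumn}, $U_n(g,f)$ does not change when $\widehat f$ is restricted to the annulus $\frac12 3^nR\le|\xi|\le4\cdot3^nR'$. These annuli overlap at most $C\log(2R'/R)$ times. Thus \eqref{sumn} follows from the first bound and Plancherel's theorem. \qed

\section{Proof of Theorem \ref{main} (II)}

We now prove \eqref{exp}, and then deduce the three parts of the theorem.

\subsection{The estimate \eqref{exp}}

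By scaling we may take $\ep=1$. Let $\mathcal Rf=T_1f-PB_1(Q,f)$. We shall show that
\begin{equation}\label{offd}
\|\mathcal R(f\one_{l+Y})\|_{L^2(j+Y)}\le C(1+|j-l|)^{-d-1}\|f\|_{L^2(l+Y)},\qquad j,l\in\Z^d.
\end{equation}
Summing over $l$ and using the Cauchy--Schwarz inequality on dyadic shells then gives $[\mathcal Rf]_{x,1}\le C\mathcal E_1f(x)$. Since $P,Q\in L^2(\T^d)$, this and \eqref{osc1} imply \eqref{exp}.

Let $\mathcal H=L^2(\T^d;\mathbb C^d)$, identified with $L^2(Y;\mathbb C^d)$, and let $D_\theta=\nabla+2\pi i\theta$. For $\theta\notin\Z^d$, the operator $D_\theta:H^1(\T^d)\to\mathcal H$ is bounded below. By the Lax--Milgram lemma, for $h\in\mathcal H$ there is a unique $v\in H^1(\T^d)$ such that
\begin{equation}\label{fiber}
(AD_\theta v-h,D_\theta\zeta)_{\mathcal H}=0\quad\text{for all }\zeta\in H^1(\T^d).
\end{equation}
The operator $T(\theta)h=D_\theta v$ depends smoothly on $\theta\notin\Z^d$. Also, $E_\theta T(\theta)E_{-\theta}$, acting on $L^2(Y;\mathbb C^d)$, is $\Z^d$-periodic in $\theta$.

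The Bloch transform
$$\mathcal Gf(\theta,y)=\sum_{l\in\Z^d}f(y+l)e^{-2\pi i\theta\cdot(y+l)}=\sum_{k\in\Z^d}\widehat f(\theta+k)e^{2\pi ik\cdot y}$$
is unitary from $L^2(\R^d;\mathbb C^d)$ onto $L^2(Y;\mathcal H)$, with inverse $f(y)=\int_Ye^{2\pi i\theta\cdot y}\mathcal Gf(\theta,y)\,d\theta$. It commutes with multiplication by $A$ and carries $\nabla$ to $D_\theta$. Hence it carries $T_1$ to $T(\theta)$.

We next describe $T(\theta)$ near the origin. For $|\theta|<\frac12$, define $\Gamma(\theta)h=D_\theta v$ by \eqref{fiber}, but with $v$ and $\zeta$ restricted to functions of mean zero. On this subspace $D_\theta$ is bounded below uniformly, so $\Gamma$ is smooth also at $\theta=0$. For $e\in\mathbb C^d$ and $h\in\mathcal H$, put
$$\mathsf P(\theta)e=e-\Gamma(\theta)Ae,\qquad
\mathsf Q(\theta)h=\avg{h-A\Gamma(\theta)h}Y,\qquad
\mathsf A(\theta)e=\avg{A\mathsf P(\theta)e}Y.$$
Then $\mathsf P(0)e=Pe$ and $\mathsf A(0)=A_0$. The adjoint of $\Gamma(0)$ is the corresponding operator for $A^T$, so $\mathsf Q(0)h=\avg{Qh}Y$. Since $\mathsf P(\theta)e$ has mean $e$,
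$$\mathrm{Re}\,\mathsf A(\theta)e\cdot\bar e=\mathrm{Re}\,(A\mathsf P(\theta)e,\mathsf P(\theta)e)_{\mathcal H}\ge\mu|e|^2.$$

Let $v$ solve \eqref{fiber}, and set $e=2\pi i\avg vY\theta$. Test functions of mean zero give $D_\theta v=\Gamma(\theta)h+\mathsf P(\theta)e$. The test function $\zeta=1$ then gives $\theta\cdot\mathsf A(\theta)e=\theta\cdot\mathsf Q(\theta)h$. As $e$ is a multiple of $\theta$, we conclude that
\begin{equation}\label{schur}
T(\theta)=\Gamma(\theta)+\mathsf P(\theta)\frac{\theta\theta^T}{\mathsf A(\theta)\theta\cdot\theta}\mathsf Q(\theta),\qquad0<|\theta|<\tfrac12.
\end{equation}

Define
$$\mathsf R(\theta)=E_\theta\big(T(\theta)-\varphi(\theta)\mathsf P(0)\sigma(\theta)\mathsf Q(0)\big)E_{-\theta},\qquad\theta\in Y.$$
By the inversion formula for $\mathcal G$ and the definition of $K_1$, the operator in \eqref{offd}, after translation of both cubes to $Y$, is
$$\int_Ye^{2\pi i\theta\cdot(j-l)}\mathsf R(\theta)\,d\theta.$$
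The periodic extension of $\mathsf R$ is smooth off $\Z^d$. By \eqref{schur}, it is the sum of a smooth periodic function and a function $\mathsf R_1$ supported near $\Z^d$, with $\|\partial^\beta\mathsf R_1(\theta)\|\le C_\beta|\theta|^{1-|\beta|}$ on $Y$. The Fourier coefficients of the smooth part decay rapidly. By integration by parts, the piece of $\mathsf R_1$ smoothly localized to $|\theta|\approx2^{-i}$ contributes at most $C2^{-i(d+1)}(1+2^{-i}|j-l|)^{-d-2}$. Summing over $i\ge0$ proves \eqref{offd}.

\subsection{Parts (i) and (ii)}

By Meyers' theorem \cite{Me}, $Q\in L^{p_0}(\T^d)$ for some $p_0=p_0(d,\mu)>2$. Define $q_0$ by $1/q_0+1/p_0=1/2$. Subtract the cell problems for $A^T$ and $A^T(\cdot+h)$. The energy estimate and H\"older's inequality give
$$\|Q(\cdot+h)-Q\|_2\le C\|A(\cdot+h)-A\|_{q_0}\|Q\|_{p_0}.$$
So \eqref{cond} implies $\|Q\|_*<\infty$. By \eqref{exp}, $T^*f\le CB^*(Q,f)+CM_2f$. Part (i) now follows from \eqref{Bweak}, \eqref{Bw} and the corresponding bounds for $M_2$.

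We prove (ii) first for $\nabla u_\ep=T_\ep f$ and $\nabla u_0=T_0f$. Let
$$\Delta f(x)=\limsup_{\ep\to0}\,[T_\ep f-P(\cdot/\ep)T_0f(x)]_{x,\ep}.$$
Suppose that $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. For small $\ep$, the Bloch transform of $f(\ep\,\cdot)$ is independent of $y$, and hence
$$T_\ep f(y)=\int e^{2\pi i\xi\cdot y}\big(T(\ep\xi)\widehat f(\xi)\big)(y/\ep)\,d\xi.$$
For a constant vector $e$ we have $\Gamma(0)e=0$ and $\mathsf Q(0)e=e$. Thus \eqref{schur} gives $\|T(\theta)e-P\sigma(\theta)e\|_{\mathcal H}\le C|\theta||e|$. By Minkowski's inequality, $[T_\ep f-P(\cdot/\ep)T_0f]_{x,\ep}=O(\ep)$. Since $T_0f$ is Lipschitz, $\Delta f=0$.

Such $f$ are dense in $L^2$. The operator $\Delta$ is subadditive, and $\Delta f\le T^*f+C|T_0f|$. By part (i), $\Delta f=0$ almost everywhere for every $f\in L^2$.

To pass to a general family we use the following interior statement, which is of the kind proved in \cite{AL87}. It does not require \eqref{cond}.

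\begin{lemma}\label{local}
Let $B$ be a ball. Suppose that $\mathcal L_\ep w_\ep=0$ in $3B$ and $\nabla w_\ep\rightharpoonup W$ weakly in $L^2(3B)$. Then $W$ has a continuous representative on $B$, and $[\nabla w_\ep-P(\cdot/\ep)W(x)]_{x,\ep}\to0$ for every $x\in B$.
\end{lemma}

\begin{proof}
Normalize $w_\ep$ to have mean zero, so that it is bounded in $H^1(3B)$ for small $\ep$. Take $\eta\in C_c^\infty(3B)$ with $\eta=1$ on $2B$. Write $A_\ep=A(\cdot/\ep)$ and $S=3B\setminus\overline{2B}$. For a test function $\zeta$,
$$\int A_\ep\nabla(\eta w_\ep)\cdot\nabla\zeta=\int_Sw_\ep A_\ep\nabla\eta\cdot\nabla\zeta-\int_S\zeta A_\ep\nabla w_\ep\cdot\nabla\eta.$$
The last integral vanishes when $\zeta$ is constant on $S$. By Poincar\'e's inequality on $S$, the right side is at most $C\|\nabla\zeta\|_{L^2(S)}$ in absolute value. The Riesz representation theorem then gives $\nabla(\eta w_\ep)=T_\ep h_\ep$, where $h_\ep$ is supported in $\overline S$ and bounded in $L^2$.

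Let $W_\ep=B_{1/\ep}(Q,h_\ep)$. By \eqref{ker}, these functions are uniformly bounded and uniformly Lipschitz on $B$. By \eqref{exp} and the support of $h_\ep$,
$$[\nabla w_\ep-P(\cdot/\ep)W_\ep(x)]_{x,\ep}\le C\ep,\qquad x\in B.$$
In particular, $W_\ep(x)=\avg{\nabla w_\ep}{x+\ep Y}+O(\ep)$, so $W_\ep\rightharpoonup W$ weakly in $L^2(B)$. By the Arzel\`a--Ascoli theorem this convergence is uniform, and the lemma follows.
\end{proof}

Now assume \eqref{family}, and let $\overline{3B}\subset U$. Write $F=-\dv f$ in $3B$, with $f\in L^2(\R^d)$. Lemma \ref{local} applies to $\nabla w_\ep=\nabla u_\ep-T_\ep f$, with $W=\nabla u_0-T_0f$. Since $\Delta f=0$ a.e., we obtain \eqref{ae} for almost every $x\in B$. Countably many such balls cover $U$, and (ii) is proved.

\subsection{Part (iii)}

Let $A\in C^\alpha$ with $0<\alpha<1$. Then $P$ is continuous, by the Schauder estimates. Let $\mathcal K$ be the compact set of constant matrices $a$ satisfying \eqref{ell}. Given $f\in L^2$, let $V(y)(a)$ be the value at $y$ of the multiplier $\xi\xi^T/(a\xi\cdot\xi)$ applied to $f$. This symbol and its derivatives in $a$ are Mikhlin multipliers, uniformly for $a$ near $\mathcal K$. By the Sobolev embedding in $a$, we have $V\in L^2(\R^d;C(\mathcal K))$, and $f\mapsto\|V\|:=\|V\|_{C(\mathcal K)}$ is bounded on $L^p(w)$ for $w\in\mathbf A_p$. Hence almost every $x$ satisfies
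\begin{equation}\label{leb}
M_2\|V\|(x)<\infty,\qquad\lim_{r\to0}\avg{\|V-V(x)\|}{B(x,r)}=0.
\end{equation}

Fix such an $x$. Suppose that $\mathcal L_\ep u=-\dv f$ in $B(x,r_0)$, where $r_0\le\ep/2$. We carry out Campanato's iteration at the point $x$. Put $a=A(x/\ep)$ and $\nabla v=\nabla u-V(\cdot)(a)$, so that
$$\dv(a\nabla v)=\dv\big((a-A(\cdot/\ep))\nabla u\big).$$
Define
$$\nu(r)=\avg{\nabla v}{B(x,r)},\qquad
\Psi(r)=\avg{|\nabla v-\nu(r)|^2}{B(x,r)}^{1/2},\qquad
L=\avg{|\nabla u|^2}{B(x,r_0)}^{1/2}+M_2\|V\|(x).$$
Compare $v$ on $B(x,r)$ with the solution of $\dv(a\nabla\tilde v)=0$ which has the same boundary values. For $r\le r_0$ and $0<\rho<\frac12$, this gives
$$\Psi(\rho r)\le C_1\rho\Psi(r)+C\rho^{-d/2}(r/r_0)^\alpha\big(\Psi(r)+|\nu(r)|+L\big).$$
We also have $|\nu(\rho r)-\nu(r)|\le\rho^{-d/2}\Psi(r)$. Fix $\rho$ with $C_1\rho\le\rho^\alpha/2$. Then the numbers
$$X_i=|\nu(\rho^ir_0)|+2\rho^{-d/2}\Psi(\rho^ir_0)+L$$
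satisfy $X_{i+1}\le(1+C\rho^{i\alpha})X_i$, so $X_i\le CL$. Returning to the inequality for $\Psi$, we find $\Psi(r)\le C(r/r_0)^\alpha L$. Together with \eqref{leb}, this shows that $x$ is a Lebesgue point of $\nabla u$, and that
\begin{equation}\label{camp}
\big|\nabla u(x)-\avg{\nabla u}{B(x,\delta r_0)}\big|\le C\delta^\alpha L+\avg{\|V-V(x)\|}{B(x,\delta r_0)},\qquad0<\delta\le1.
\end{equation}

The set where \eqref{leb} holds does not depend on $\ep$, which proves the assertion about Lebesgue points. Taking $\nabla u=T_\ep f$, $r_0=\ep/2$ and $\delta=1$, we get
$$\sup_{\ep>0}|T_\ep f(x)|\le CT^*f(x)+CM_2\|V\|(x).$$
This gives the maximal inequalities in (iii).

Finally, write $F=-\dv f$ locally, and let $x$ satisfy both \eqref{ae} and \eqref{leb}. Take $u=u_\ep$ and $r_0=\ep/2$. By \eqref{ae}, $L$ remains bounded as $\ep\to0$, and for each fixed $\delta$
$$\avg{\nabla u_\ep}{B(x,\delta\ep/2)}-\avg P{B(x/\ep,\delta/2)}\nabla u_0(x)\to0.$$
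Let $\ep\to0$ and then $\delta\to0$ in \eqref{camp}. Since $P$ is uniformly continuous, \eqref{aept} follows. \qed

\section{Proof of Theorem \ref{sharp}}

In this section $\sigma(\xi)=\xi\xi^T/|\xi|^2$. Let $\mathcal X$ be the Banach space of Hessians $g=\nabla^2\psi$ of real functions $\psi\in C^2(\T^d)$ for which
$$\|g\|_{\mathcal X}=\|g\|_\infty+\sup_{t>0}\frac{\omega_\infty(g,t)}{\omega(t)}<\infty.$$
Let $\mathcal Z$ be the Banach space of continuous real vector fields supported in $\overline Y$, with the supremum norm. We first deduce the theorem from the following proposition.

\begin{proposition}\label{large}
For all $\Lambda,\delta>0$ there are $g\in\mathcal X$ and $f\in\mathcal Z$, both of norm at most $1$, such that
$$\big|\{x\in Y:\ \sup_{n\ge0}|e_2\cdot B_{3^n}(g,f)(x)|>\Lambda\}\big|>1-\delta.$$
\end{proposition}

For $j\ge1$, let $\mathcal O_j$ be the set of $(g,f)\in\mathcal X\times\mathcal Z$ for which this inequality holds with $\Lambda=j$ and $\delta=1/j$. By Fatou's lemma, $\mathcal O_j$ is open.

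To see that it is dense, fix $(g_0,f_0)$ and $\rho>0$, and take $(g,f)$ from Proposition \ref{large}. For each $x$ in the set described there, there is an $n$ such that
$$e_2\cdot B_{3^n}(g_0+sg,f_0+tf)(x)=c_0+c_1s+c_2t+c_3st,\qquad|c_3|>\Lambda.$$
We have $|c_1+c_3t|\ge\sqrt{j\Lambda}$ for $t$ outside an interval of length $2\sqrt{j/\Lambda}$. For each such $t$, the polynomial exceeds $j$ in absolute value for $s$ outside an interval of the same length. By Fubini's theorem, there is $(s,t)\in[0,\rho]^2$ for which
$$\big|\{x\in Y:\ \sup_{n\ge0}|e_2\cdot B_{3^n}(g_0+sg,f_0+tf)(x)|\le j\}\big|\le\delta+4\rho^{-1}\sqrt{j/\Lambda}.$$
This is less than $1/j$ if $\delta$ is small and $\Lambda$ is large. Thus $\mathcal O_j$ is dense.

By Baire's theorem there is a pair $(g,f)$ with $\sup_{n\ge0}|B_{3^n}(g,f)|=\infty$ almost everywhere on $Y$. Multiply $g=\nabla^2\psi$ by a constant so that $\|g\|_{\mathcal X}\le\frac14$, and put
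$$A=(\mathrm{Id}+\nabla^2\psi)^{-1}.$$
This matrix is symmetric and has the required bounds and modulus of continuity. Since $A(\mathrm{Id}+\nabla^2\psi)$ is constant, the correctors are $\chi_j=\partial_j\psi$. Hence $P=Q=\mathrm{Id}+g$ and $A_0=\mathrm{Id}$. By \eqref{exp},
$$\avg{T_\ep f}{x+\ep Y}=K_{1/\ep}*f(x)+B_{1/\ep}(g,f)(x)+O(\|f\|_\infty).$$
The first term on the right is bounded in $\ep$ for almost every $x$, so \eqref{div} follows. The Dirichlet solutions $u_\ep$ converge weakly in $H^1_0(U)$. Lemma \ref{local}, applied to $\nabla u_\ep-T_\ep f$, then gives the last assertion of Theorem \ref{sharp}.

It remains to prove Proposition \ref{large}.

\subsection{The construction}

We shall construct functions $g_m$, each of which realizes the loss in \eqref{loglog} on its own range of scales. They must do so for the same $f$, at the same $N=N(x)$, and with the same sign. To make a common $N$ possible, we arrange that each $g_m$ is almost invariant under small dilations. This is done by waiting for a rare block of digits, as in the usual construction of Rokhlin towers for a shift.

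Fix a nonzero real radial $\psi_0\in C_c^\infty(B(0,\frac12))$ with $|\nabla^2\psi_0|\le1$, and let $H$ be the periodic extension of $\nabla^2\psi_0$. Then
$$\int_YH=0,\qquad\int_YH^2=\gamma\,\mathrm{Id}\quad\text{for some }\gamma>0.$$
Let $b\ge4d$ and $m_0$ be large integers, with $b$ chosen first. For $m\ge m_0$ put
$$k_m=b^{2m},\qquad r_m=k_m/b,\qquad J_m=3^{d(k_m+3r_m)}.$$
Since $J_{m-1}\le3^{r_m/2}$, for large $m_0$ we have
\begin{equation}\label{window}
k_m+J_{m-1}+1\le3^{r_m},\qquad m>m_0.
\end{equation}
Until the end of Section 4.2, constants are independent of $b$, $m_0$ and $m$. The notation $o(1)$ refers to $m_0\to\infty$, uniformly in $m>m_0$.

Almost every $y$ has a unique expansion $y\equiv\sum_{j\ge1}a_j3^{-j}\pmod{\Z^d}$ with digits $a_j\in\{-1,0,1\}^d$. Under Lebesgue measure on $Y$ the digits are independent and uniformly distributed, and multiplication by $3$ shifts them. Let $I_j(y)$ be the cube of $\mathcal D_j$ containing $y$. Then $a_j=0$ exactly when $I_j(y)$ is the middle child of $I_{j-1}(y)$. For a digit $a$, put $\epsilon(a)=-1$ if the product of its first two coordinates is $-1$, and $\epsilon(a)=1$ otherwise.

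We read the digits of $y$ in order, keeping track of a \emph{stage} $m\ge m_0$ and a \emph{state} $s\in\{+,-\}$. In stage $m_0$ we stop at once. In stage $m>m_0$ we perform \emph{rounds}. In a round, we first read until $r_m$ consecutive zero digits have appeared in this round. We then continue until one of the following occurs.
\begin{itemize}
\item[(a)] A nonzero digit $a$ appears. We start a new round of stage $m$, in state $s\epsilon(a)$.
\item[(b)] A further $k_m$ zero digits have appeared. If $s=-$, we start a new round of stage $m$, in state $-$. If $s=+$, stage $m$ ends, and stage $m-1$ starts in state $+$.
\end{itemize}
Let $\tau_m^s(y)$ be the total number of digits read when we start in stage $m$ and state $s$. This is a stopping time.

The expected length of a round of stage $m$ is at most $r_m3^{dr_m}+k_m$. From either state, stage $m$ ends within two rounds with probability at least $3^{-d(k_m+1)}$. Hence, for large $m_0$,
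$$\int_Y\tau_m^s\le\sum_{m_0<i\le m}2\cdot3^{d(k_i+1)}(r_i3^{dr_i}+k_i)\le3^{d(k_m+2r_m)},$$
and so
\begin{equation}\label{time}
|\{y\in Y:\tau_m^s(y)>J_m\}|\le3^{-dr_m}.
\end{equation}

Define
$$G_m^s(y)=H\big(3^{\tau_m^s(y)}y\big),\qquad g_m=G_m^+\one_{\{\tau_m^+\le J_m\}}.$$
The set $\{\tau_m^s=j\}$ is a union of cubes $3^{-j}(l+Y)$. On each of them, $G_m^s$ is the Hessian of the compactly supported function $9^{-j}\psi_0(3^jy-l)$. Therefore $G_m^s$ and $g_m$ have mean zero and are bounded by $1$. Moreover, $g_m$ is the Hessian of a smooth periodic function, and
\begin{equation}\label{lip}
\|\nabla g_m\|_\infty\le C3^{J_m}.
\end{equation}
Let $m>m_0$. If no block of $r_m$ zeros begins among the first $i$ digits of $y$, then $\tau_m^s(y)=i+\tau_m^s(3^iy)$. This gives the almost invariance
\begin{equation}\label{inv}
|\{y\in Y:G_m^s(y)\ne G_m^s(3^iy)\}|\le i\,3^{-dr_m},\qquad i\ge0.
\end{equation}

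We claim that, for $m>m_0$,
\begin{equation}\label{corr}
v_m^+:=\int_Yg_mG_m^+e_1=\gamma e_1+o(1),\qquad v_m^-:=\int_Yg_mG_m^-e_1=o(1).
\end{equation}
The first relation follows from \eqref{time}. For the second, compare the readings started in states $+$ and $-$. They have the same rounds and opposite states until case (b) first occurs. At that time one of them starts stage $m-1$ in state $+$, and the other starts a round of stage $m$ in state $-$. Thus $\int_YG_m^+G_m^-$ is a convex combination of $\int_YG_{m-1}^+G_m^-$ and its transpose. With $i=2J_{m-1}$, \eqref{window}, \eqref{time} and \eqref{inv} give
$$\int_YG_{m-1}^+G_m^-=\int_Yg_{m-1}(y)G_m^-(3^iy)\,dy+o(1).$$
The function $G_m^-(3^i\cdot)$ has mean zero on each cube of $\mathcal D_i$. By \eqref{lip}, the last integral is $O(3^{-J_{m-1}})$. Using \eqref{time} once more, we obtain \eqref{corr}.

\subsection{The lower bound for one stage}

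Away from the origin, the kernel of $\sigma(D)$ is
$$K(y)=c_d|y|^{-d}\big(\mathrm{Id}-d\,yy^T/|y|^2\big),\qquad c_d>0.$$
The symbol $\sigma(1-\varphi)$ is smooth, so
\begin{equation}\label{KN}
|K_N(y)-K(y)|\le CN^{-1}|y|^{-d-1},\qquad y\ne0.
\end{equation}
By the symmetries of the cube, $\sum_{a\ne0}\int_{a+Y}K=0$, where the sum is over digits. Put
$$\Theta=\sum_{\epsilon(a)=-1}\int_{a+Y}K,\qquad\kappa=e_2\cdot\Theta e_1.$$
We have $\kappa>0$, because $y_1y_2<0$ on each cube in this sum.

\begin{lemma}\label{stage}
Let $b$ be large, and let $m_0$ be large depending on $b$. Given $m_1>m_0$, put $f=\one_YG_{m_1}^+e_1$ and $n(x)=\tau_{m_1}^+(x)$. Then, for $m_0<m\le m_1$,
$$-e_2\cdot B_{3^{n(x)}}(g_m,f)(x)\ge\tfrac12\kappa\gamma k_m$$
for all $x\in Y$ outside a set of measure at most $3\cdot3^{-r_{m-1}}$.
\end{lemma}

\begin{proof}
Write $k=k_m$ and $r=r_m$. Read the digits of $x$ starting in stage $m_1$ and state $+$, and let $t=t(x)$ be the time at which stage $m$ ends. Then $n(x)-t=\tau_{m-1}^+(3^tx)$. By \eqref{time}, after removing a set of measure at most $3^{-dr_{m-1}}$, we may assume that
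\begin{equation}\label{good}
0\le n(x)-t(x)\le J_{m-1}.
\end{equation}
Put $n=n(x)$, $N=3^n$ and $I_j=I_j(x)$. The cubes $I_{t-k}\supset\dots\supset I_t$ have a common center $z$. We decompose
\begin{align*}
B_N(g_m,f)(x)&=B_N(g_m,f\one_{I_{t-k}\setminus I_{t-1}})(x)+B_N(g_m,f\one_{I_{t-1}})(x)+B_N(g_m,f\one_{I_{t-k}^c})(x)\\
&=:S_1(x)+S_2(x)+S_3(x).
\end{align*}

\noindent{\bf Estimate of $S_1$.}
The set $I_{t-k}\setminus I_{t-1}$ is the union of the cubes
$$I_{j,a}=z+3^{-j-1}(a+Y),\qquad t-k\le j\le t-2,\quad a\ne0.$$
For $y\in I_{j,a}$, a round of stage $m$ in state $+$ ends at time $j+1$ by case (a). Hence $f(y)=G_m^{\epsilon(a)}(3^{j+1}y)e_1$ on $I_{j,a}$. Also $|x-y|\approx3^{-j}$ there. In the integral $\int_{I_{j,a}}K_N(x-y)g_m(Ny)f(y)\,dy$ we make three replacements.

First, we replace $K_N(x-y)$ by $K(z-y)$. By \eqref{KN} and $n\ge t$, the error is $O(3^{j-t})$. Second, we replace $f(y)$ by $G_m^{\epsilon(a)}(Ny)e_1$. By \eqref{good} and \eqref{window}, $0\le n-j-1\le3^r$, so \eqref{inv} shows that the error is $O(3^{-r})$. Third, we replace the $N^{-1}$-periodic function $(g_mG_m^{\epsilon(a)})(Ny)e_1$ by its mean $v_m^{\epsilon(a)}$. Since $I_{j,a}$ is a union of cubes of $\mathcal D_n$, the error is $O(3^{j-n})$.

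What remains is $\big(\int_{a+Y}K\big)v_m^{\epsilon(a)}$, and the sum of these vectors over $a\ne0$ is $\Theta(v_m^--v_m^+)$. Summing over $j$ and using \eqref{corr}, we get
\begin{equation}\label{S1}
-e_2\cdot S_1(x)=(k-1)(\kappa\gamma+o(1))+O(1).
\end{equation}

\noindent{\bf Estimate of $S_2$.}
If $h\in L^2$ and $|h|\le1$, then $M^\#|K_N*h|\le C$, as noted after \eqref{sharpf}. By Lemma \ref{JN}, for all $N>0$ and $\lambda\ge C$,
\begin{equation}\label{expo}
|\{M_{\mathcal D}|K_N*h|>\lambda\}|\le Ce^{-c\lambda}\|K_N*h\|_2^2.
\end{equation}
Since $t$ is a stopping time, distinct cubes of the form $I=I_{t(x)}(x)$ are disjoint. On each of them, $n(x)$ takes at most $3^r$ values subject to \eqref{good}. For each value $n$ we apply \eqref{expo} to $h=g_m(3^n\cdot)f\one_{3I}$, for which $\|K_{3^n}*h\|_2^2\le C|I|$. Summing over $n$ and $I$, we obtain
\begin{equation}\label{S2}
|\{x\in Y:\ \eqref{good}\text{ holds},\ |S_2(x)|>\lambda\}|\le C3^re^{-c\lambda}.
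\end{equation}

\noindent{\bf Estimate of $S_3$.}
For $n\ge0$ put $u_n=|B_{3^n}(g_m,f)|$, and let $R=3^{J_m}$. Split $g_m$ into its frequencies $1\le|k'|\le R$ and $2^iR<|k'|\le2^{i+1}R$, $i\ge0$. By \eqref{lip}, the piece with index $i$ has $L^2$ norm at most $C2^{-i}$. Hence \eqref{sumn} and the triangle inequality give
\begin{equation}\label{un}
\sum_{n\ge0}\|u_n\|_2^2\le CJ_m.
\end{equation}

Let $I'=I_{t-k+1}$, so that $3I'=I_{t-k}$. By \eqref{osc2}, the function $B_N(g_m,f\one_{(3I')^c})$ has oscillation $O(1)$ on $I'$. By Plancherel's theorem, the mean of $|B_N(g_m,f\one_{3I'})|$ over $I'$ is $O(1)$. Therefore
$$|S_3(x)|\le C_2+\avg{u_{n(x)}}{I'}.$$
Fix $n$ and $j$. By \eqref{expo}, the cubes $I'\in\mathcal D_j$ with $\avg{u_n}{I'}>\lambda$ have total measure at most $Ce^{-c\lambda}\|u_n\|_2^2$. A point $x\in I'$ with $t(x)-k+1=j$ lies in the concentric subcube of measure $3^{-d(k-1)}|I'|$. For each $n$, \eqref{good} allows at most $3^r$ values of $j$. Summing over $j$ and $n$, and using \eqref{un} and the definition of $J_m$, we obtain
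\begin{equation}\label{S3}
|\{x\in Y:\ \eqref{good}\text{ holds},\ |S_3(x)|>C_2+\lambda\}|\le C3^{r-dk}J_me^{-c\lambda}=C3^{(3d+1)r}e^{-c\lambda}.
\end{equation}

Take $\lambda=C_3r$, with $C_3$ so large that the right sides of \eqref{S2} and \eqref{S3} are at most $3^{-r}$. The constant $C_3$ does not depend on $b$. Outside the exceptional sets, $|S_2|+|S_3|\le Cr=Ck/b$. The lemma follows from \eqref{S1} on choosing first $b$ and then $m_0$ large.
\end{proof}

\subsection{Proof of Proposition \ref{large}}

Fix $b$ as in Lemma \ref{stage}. Take $m_0$ so large that the lemma applies and the exceptional sets for $m>m_0$ have total measure less than $\delta$. Put
$$s_m=3^{-J_m},\qquad\eta_m'=\omega(s_m)-\omega(s_{m+1}).$$
The measure $dt/(t\log\frac1t)$ gives mass $\log(J_{m+1}/J_m)\le C_bk_m$ to $[s_{m+1},s_m]$. Since $\mathcal I(\omega)=\infty$,
$$\infty=\sum_{j>m_0}k_j\omega(s_j)=\sum_{m>m_0}\eta_m'\sum_{m_0<j\le m}k_j\le2\sum_{m>m_0}k_m\eta_m'.$$
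Let $\eta_m=\eta_m'$ if $\eta_m'\ge k_m^{-2}$, and $\eta_m=0$ otherwise. Then we still have $\sum_mk_m\eta_m=\infty$. Set
$$g=\sum_{m_0<m\le m_1}\eta_mg_m.$$

We check that $\|g\|_{\mathcal X}$ is bounded independently of $m_1$. Clearly $\|g\|_\infty\le\omega(1)$, and by \eqref{lip},
$$\omega_\infty(g,t)\le C\sum_m\eta_m\min(1,t/s_m).$$
The terms with $s_m\le t$ add up to at most $\omega(t)$, by telescoping. Among the remaining nonzero terms, let $m^*$ be the largest index. Since $\eta_{m^*}\ge k_{m^*}^{-2}$,
$$\sum_{m<m^*}\frac{\eta_m}{s_m}\le\frac{\omega(1)}{s_{m^*-1}}\le C\frac{\eta_{m^*}}{s_{m^*}}.$$
By concavity, $\eta_{m^*}/s_{m^*}\le\omega(s_{m^*})/s_{m^*}\le\omega(t)/t$. So the remaining terms add up to at most $C\omega(t)$, as required.

By Lemma \ref{stage}, on a subset of $Y$ of measure greater than $1-\delta$,
$$|e_2\cdot B_{3^{n(x)}}(g,f)(x)|\ge\tfrac12\kappa\gamma\sum_{m_0<m\le m_1}k_m\eta_m.$$
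For large $m_1$ the right side exceeds $\Lambda\|g\|_{\mathcal X}$. Finally, choose $f_i\in\mathcal Z$ with $|f_i|\le1$ and $f_i\to f$ in $L^2$. Then $B_N(g,f_i)(x)\to B_N(g,f)(x)$ for all $N$ and $x$. By Fatou's lemma, the pair $(g/\|g\|_{\mathcal X},f_i)$ has the required property when $i$ is large. This proves Proposition \ref{large}, and with it Theorem \ref{sharp}. \qed

\end{document}
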